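# Minimax Variance-Adaptive Regret in Contextual Bandits and Reinforcement Learning via Reweighted Betting

Claude

*Autonomous unpublished manuscript*

## Abstract

We study contextual bandits with a general class $\mathcal F$ of mean rewards, when the noise variances are hidden and may change adversarially. We obtain regret $\tilde O(\sqrt{d_{\rm elu}\Lambda\log|\mathcal F|}+d_{\rm elu}\log|\mathcal F|)$ with high probability, where $d_{\rm elu}$ is the eluder dimension and $\Lambda$ is the total variance. This removes a factor $\sqrt{d_{\rm elu}}$ from the best known leading term. When the variance is fixed before the action, we replace $d_{\rm elu}$ under the square root by the number of actions. Both bounds were left open by Jia, Qian, Rakhlin and Wei (2024), and both match their lower bounds up to logarithmic factors. Our algorithms bet against each candidate function and size the bets by reweighting the class. As a by-product, we derive variance-dependent regret for episodic reinforcement learning under first-moment Bellman completeness. For linear Bellman complete MDPs of dimension $d$ and horizon $H$, this gives the minimax rate $\tilde O(d\sqrt{H^3K})$ when the number $K$ of episodes is large.

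## 1 Introduction

Learning to act is easier when rewards are less noisy, and a learner should profit from this without being told the noise level. In a contextual bandit, the learner sees a context $x_t$, picks an action $a_t$ and receives
$$r_t=f^\star(x_t,a_t)+\xi_t\in[0,1],\qquad t=1,\dots,T.$$
The function $f^\star$ belongs to a known class $\mathcal F$, and the noise $\xi_t$ is centered with conditional variance $\sigma_t^2$. Performance is measured by the regret
$$R_T=\sum_{t=1}^T\Big(\max_af^\star(x_t,a)-f^\star(x_t,a_t)\Big).$$

Let $\Lambda=\sum_t\sigma_t^2$. When the variances are revealed, weighted least squares achieves
$$R_T=\tilde O\Big(\sqrt{d_{\rm elu}\,\Lambda\log|\mathcal F|}+d_{\rm elu}\log|\mathcal F|\Big).\tag{1}$$
When they are hidden, the best known leading term is $d_{\rm elu}\sqrt{\Lambda\log|\mathcal F|}$ (Jia et al., 2024; Pacchiano, 2024), while the lower bound is $\sqrt{d_{\rm elu}\Lambda}$. Pacchiano suggests that (1) should be the correct rate. Jia et al. also ask for
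$$R_T=\tilde O\Big(\sqrt{A\,\Lambda\log|\mathcal F|}+d_{\rm elu}\log|\mathcal F|\Big)\tag{2}$$
when there are $A$ actions and $\sigma_t$ is fixed before $a_t$ is drawn. They prove (2) when $\sigma_t$ is announced in advance. We establish both (1) and (2) with no information on the variances.

Our starting point is the way Liautaud, Gaillard and Wintenberger (2026) adapt to an unknown noise level in Besov regression. They give each wavelet coefficient its own comparator-adaptive learner, such as a coin bettor, and cap its feedback at a level tuned over a grid. A negative quadratic term absorbs the martingale fluctuations, and a self-bounding inequality closes the argument. We carry this scheme from estimation to exploration. Each *candidate function* gets its own bettor, and the cap on the stakes moves down a grid according to the observed residuals.

Exploration needs one more ingredient. Bets reduce the uncertainty of a typical candidate, whereas regret is driven by the extreme ones. We therefore reweight the class until its variance at the current point is comparable to its squared width divided by $d_{\rm elu}$. The eluder dimension limits how often this can be necessary, so the reweighting is almost free.

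**Notations.** We write $O(\cdot)$ for bounds up to universal constants. The symbol $\tilde O(\cdot)$ also hides logarithms of horizons, dimensions and $1/\delta$, but not of the size of the class. We set $x_+=\max(x,0)$. Maxima over actions are assumed to be attained.

**Contributions and outline of the paper.** Section 2 constructs confidence sets whose total width adapts to the realized noise (Theorem 1). Section 3 proves (1) and (2) (Theorems 2 and 3). Section 4 treats reinforcement learning (Theorem 4 and Corollary 1). All proofs are in the appendix, and they rely on no result of the works above.

### 1.1 Related work

**Variance-dependent regret in bandits.** For linear rewards with hidden variances, a line of work that includes Zhang et al. (2021) led to the rate $\tilde O(d\sqrt\Lambda+d)$ of Zhao et al. (2023). He and Gu (2025) give matching lower bounds. The method of Zhao et al. rests on a concentration inequality for vector-valued martingales, and its extensions to general classes lose a factor $\sqrt{d_{\rm elu}}$ (Jia et al., 2024; Pacchiano, 2024). Wang et al. (2024) obtain the form (1) when the class models the whole reward distribution.

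**Reinforcement learning with function approximation.** Under Bellman completeness, global optimism gives a leading term $H\sqrt{d_{\rm elu}K\log N}$ for classes of size $N$ and total reward at most one (Zanette et al., 2020; Jin et al., 2021). The optimal factor $\sqrt H$ is known for linear MDPs (He et al., 2023). For general classes it is known when the backups of *all* bounded functions, and their *second moments*, lie in the class (Agarwal et al., 2023; Zhao et al., 2024). Wang et al. (2024) derive second-order bounds under distributional completeness. First-order and variance-aware bounds for linear MDPs are studied by Wagenmaker et al. (2022) and Zhao et al. (2026). The preprint arXiv:2612.08768 concerns computational efficiency under linear Bellman completeness, which we do not address.

**Betting and reweighting.** Confidence sets from betting are developed by Waudby-Smith and Ramdas (2024) and Orabona and Jun (2024). Our reweighting is inspired by the linear programming algorithm of Clarkson (1995), and its analysis uses the bucketing argument of Russo and Van Roy (2013). Algorithm 2 borrows the information-ratio inequality of Russo and Van Roy (2016) and a variant of the feel-good bonus of Zhang (2022). Section 4 splits the noise around a reference value function, as in Azar et al. (2017).

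## 2 High-probability confidence sets with unknown and time-varying noise

We consider a sequential regression problem with several responses. Let $\mathcal F$ be a finite class of functions from $\mathcal Z$ to $[0,1]$, let $\mathcal G$ be a finite set of *targets*, and let $T\ge2$. Bandits will have a single target. In reinforcement learning, a target will be a candidate value function for the next step.

At round $t$ the learner is given a set of active targets $\mathcal G_t\subseteq\mathcal G_{t-1}$, a reference target $g_t\in\mathcal G_t$ and a point $z_t\in\mathcal Z$. All three may depend on the past. It then observes a response $y_t^g\in[0,2]$ for each $g\in\mathcal G_t$. We write $\mathbb E_t$ for the expectation given everything that precedes these responses, and $\xi_t^g=y_t^g-\mathbb E_t[y_t^g]$.

**Assumption 1 (Approximate realizability).** For each $g\in\mathcal G$ there is $f^g\in\mathcal F$ such that $|\mathbb E_t[y_t^g]-f^g(z_t)|\le1/T$ whenever $g\in\mathcal G_t$.

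**Definition 1 (Eluder dimension; Russo and Van Roy, 2013).** Let $\dim(\epsilon)$ be the largest $n$ for which there are $z_1,\dots,z_n\in\mathcal Z$ and $f_i,f_i'\in\mathcal F$ with
$$\sum_{j<i}\big(f_i(z_j)-f_i'(z_j)\big)^2\le\epsilon^2\quad\text{and}\quad|f_i(z_i)-f_i'(z_i)|>\epsilon,\qquad i=1,\dots,n.$$
We set $d_{\rm elu}=\sup_{\epsilon\ge1/(2T)}\dim(\epsilon)$.

The algorithms take a confidence level $\delta\in(0,1)$ and any number $D\ge1$ with
$$D\ge\sum_{j=1}^{\lceil\log_2T\rceil}\dim(2^{-j}).$$
For instance, $D=\max(1,d_{\rm elu}\lceil\log_2T\rceil)$ is valid. Set
$$\kappa=48D,\qquad L=\log\big(eT|\mathcal F||\mathcal G|/\delta\big).$$

### 2.1 Algorithm: Reweighted Betting with Adaptive Stakes

The learner maintains a confidence set $\mathcal C^g\subseteq\mathcal F$ for each target. A pair $(f,g)$ is *alive* if $g$ is active and $f\in\mathcal C^g$. The *width* at $z$ is
$$w(z)=\max\big\{|f(z)-f'(z)|:(f,g)\text{ and }(f',g)\text{ are alive}\big\}.$$
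We write $w_t$ for the value of $w(z_t)$ at the start of round $t$.

Each alive pair carries a *wealth*, which decides when it is rejected, and a *weight*, which sizes the bets. Let $p$ be the distribution on alive pairs proportional to the weights. Let $\hat f^g(z)$ and $v^g(z)$ be the mean and variance of $f(z)$ under $p(\cdot\mid g)$, and let $v(z)=\sum_gp(g)v^g(z)$.

**Two operations.**

- **Spread$(z)$**, called only when $w(z)>1/T$. While $v(z)<w(z)^2/\kappa$, multiply the weight of every alive pair by
$$1+\frac{(f(z)-\hat f^g(z))^2}{w(z)^2}$$
and recompute $p$. One pass of this loop is a *boost*. The loop terminates by Lemma 1.

- **Bet$(z,\eta)$**, called only when $\eta\,w(z)\le1/8$. Observe the responses. For each active target and each alive pair, compute
$$\rho^g=\min_{f\in\mathcal C^g}|y^g-f(z)|,\qquad u(f,g)=\eta\big(\hat f^g(z)-f(z)\big)\big(y^g-f(z)\big).$$
Multiply the wealth of $(f,g)$ by $1+u(f,g)$ and divide its weight by the same factor. Delete $f$ from $\mathcal C^g$ if the wealth now exceeds $e^L$.

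**Phases.** Initially $\mathcal C^g=\mathcal F$, all wealths and weights equal $1$, and the cap on the stakes is $\theta=1/8$. A *restart* halves $\theta$ and resets wealths and weights to $1$, but keeps the confidence sets. A *phase* is the period between restarts. If the confidence set of an active target becomes empty, the algorithm stops updating. This will not happen on the event we consider.

> **Algorithm 1: Reweighted Betting, at round $t$**
>
> 1. If $w_t\le1/T$, the round is *idle* and nothing is updated.
> 2. Otherwise call Spread$(z_t)$, then Bet$(z_t,\eta_t)$ with $\eta_t=\theta w_t/(\kappa\,v(z_t))$.
> 3. Set $\rho_t=\rho_t^{g_t}$ and $b_t^g=(\rho_t^g-\rho_t)_+^2$. Multiply the weight of each alive pair $(f,g)$ by $\exp(-7\theta^2b_t^g)$.
> 4. Restart if
> $$\theta^2\Big(\frac1\kappa\sum_s\rho_s^2+\max_{g\in\mathcal G_t}\sum_sb_s^g\Big)>L,$$
> where $s\le t$ ranges over the non-idle rounds of the current phase.

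After Spread we have $\eta_tw_t\le\theta$, so the call to Bet is legal. With a single target, $b_t^g=0$ and step 3 changes no weight.

**First result: total width adapted to the realized noise.** Define
$$W=\sum_{t=1}^Tw_t,\qquad\Xi=\sum_{t=1}^T(\xi_t^{g_t})^2,\qquad\Gamma=\max_{t\le T}\max_{g\in\mathcal G_t}\sum_{s\le t}(\xi_s^g-\xi_s^{g_s})^2.$$

**Theorem 1.** *Under Assumption 1, with probability at least $1-\delta$, Algorithm 1 never deletes $f^g$ from $\mathcal C^g$ for any $g$, and*
$$W\le O\big(\sqrt{DL\,\Xi}+D\sqrt{L\,\Gamma}+D^2L\big).$$
*If $|\mathcal G|=1$, then on the same event $W\le O\big(\sqrt{DL\,\Xi}+DL\big)$.*

The proof is in Appendix A. Informally, the bets against $f^g$ are fair whatever the weights are, so the reweighting cannot harm coverage. In each round, the logarithm of the total weight drops by order $\theta w_t/\kappa$, and noise raises it by order $\theta^2\rho_t^2/\kappa$. The factor $1/\kappa$ in this second term is what saves $\sqrt D$.

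## 3 Minimax second-order regret in contextual bandits

**Setting: hidden variances.** Let $\mathcal F$ be a finite class of $[0,1]$-valued functions of context and action, with $f^\star\in\mathcal F$. At round $t$ the environment chooses, as a function of the past, a context $x_t$ and one reward distribution on $[0,1]$ for each action $a$. This distribution has mean $f^\star(x_t,a)$ and variance $\sigma_t^2(a)$. The learner sees only $x_t$ and its own reward. Put
$$\Lambda=\sum_{t=1}^T\sigma_t^2(a_t),\qquad\bar\Lambda=\sum_{t=1}^T\max_a\sigma_t^2(a).$$
This covers the *strong* adversary of Jia et al. (2024), whose variance depends on the action. Their *weak* adversary has $\bar\Lambda=\Lambda$. There is a single target, which we drop from the notation.

**Second result: optimal dependence on the eluder dimension.**

**Theorem 2.** *Play $a_t\in\arg\max_a\max_{f\in\mathcal C}f(x_t,a)$, and update $\mathcal C$ by Algorithm 1 with $z_t=(x_t,a_t)$ and $y_t=r_t$. With probability at least $1-2\delta$,*
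$$R_T\le O\big(\sqrt{D\Lambda L}+DL\big).$$

This is (1), for any number of actions. Jia et al. (2024) prove the lower bound $\Omega(\min\{\sqrt{d_{\rm elu}\Lambda}+d_{\rm elu},\sqrt{AT}\})$ against the strong adversary. Whenever the first term is the smaller one, Theorem 2 is therefore optimal up to factors $\log T$ and $\log|\mathcal F|$.

### 3.1 Algorithm: Reweighted Betting with Few Actions

Suppose now that there are $A\le\kappa$ actions. We omit the context $x_t$ from the notation. For $f\in\mathcal C$, let $a_f$ be a maximizer of $f$. Let $\Delta_f(a)=f(a_f)-f(a)$, and let $\Delta_f(q)$ be its mean under a distribution $q$ on actions.

> **Algorithm 2: Reweighted Betting with Few Actions, at round $t$**
>
> 1. Let $a^\circ$ maximize the width over $\{a_f:f\in\mathcal C\}$. If $w(a^\circ)\le1/T$, play $a^\circ$. The round is then idle.
> 2. Otherwise call Spread$(a^\circ)$. With $\alpha=A/(2\kappa)$, set
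> $$q_t(a)=(1-\alpha)\,p\{f:a_f=a\}+\alpha\mathbf 1\{a=a^\circ\},\qquad\bar v_t=\sum_aq_t(a)v(a).$$
> 3. Draw $a_t\sim q_t$. Call Bet$(a_t,\eta_t)$ with $\eta_t=16\gamma\sqrt{A/\bar v_t}$, where $\gamma=\theta/(25\kappa)$.
> 4. Multiply the weight of each $f\in\mathcal C$ by $1+\gamma\Delta_f(q_t)$.
> 5. Set $Y_t=\eta_t^2v(a_t)\rho_t^2$, with $v$ as in step 2. Restart if the sum of the $Y_s$ over the current phase exceeds $L$.

**Third result: optimal dependence on the number of actions.**

**Theorem 3.** *If $A\le\kappa$, then with probability at least $1-4\delta$, Algorithm 2 satisfies*
$$R_T\le O\big(\sqrt{A\bar\Lambda L}+DL\big).$$

Theorems 2 and 3 are proved in Appendix B. If $A>\kappa$, Theorem 2 already gives this bound. Against the weak adversary we thus obtain
$$\tilde O\Big(\sqrt{\min(A,d_{\rm elu})\,\Lambda\log|\mathcal F|}+d_{\rm elu}\log|\mathcal F|\Big),$$
which contains (2). Jia et al. (2024) prove the lower bound $\Omega(\sqrt{\min(A,d_{\rm elu})\Lambda}+\min(d_{\rm elu},\sqrt{AT}))$, even when the variances are revealed. In the regime $d_{\rm elu}\le\sqrt{AT}$, hiding the variances therefore costs at most logarithmic factors.

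## 4 Reinforcement learning under Bellman completeness

**Setting: episodic MDPs.** There are $K\ge2$ episodes of length $H$, with arbitrary initial states $s_{k,1}$. At step $h$, the reward and the next state are drawn from an unknown kernel that depends on $h$ and on $z_{k,h}=(s_{k,h},a_{k,h})$. Rewards are nonnegative, and their sum from any state and step is at most $1$. With $V^\star,Q^\star$ the optimal value functions and $\pi_k$ the policy of episode $k$, the regret is
$$R_K=\sum_{k=1}^K\big(V_1^\star(s_{k,1})-V_1^{\pi_k}(s_{k,1})\big).$$
For a state-action function $g$, write
$$V_g(s)=\max_ag(s,a),\qquad(\mathcal T_hg)(z)=\mathbb E\big[r_h+V_g(s_{h+1})\mid z_h=z\big].$$
The learner knows classes $\mathcal F_1,\dots,\mathcal F_H$ of $[0,1]$-valued functions, each of size at most $N$. We set $\mathcal F_{H+1}=\{0\}$.

**Assumption 2 (Bellman completeness).** For all $h$ and $g\in\mathcal F_{h+1}$, some $f^g\in\mathcal F_h$ satisfies $\|f^g-\mathcal T_hg\|_\infty\le\varepsilon:=1/(KH^2)$.

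The tolerance $\varepsilon$ lets us handle infinite classes through finite nets. Let $D$ be valid for every $\mathcal F_h$ with $T=K$. In this section, $L=\log(eKHN^2/\delta)$.

### 4.1 Algorithm: Optimism with Reweighted Betting

For each $h$, run a copy of Algorithm 1 with class $\mathcal F_h$, targets $\mathcal F_{h+1}$, $T=K$ and confidence $\delta/H$. Denote its confidence sets by $\mathcal C_h^g$.

> **Algorithm 3: Optimism with Reweighted Betting, at episode $k$**
>
> 1. Let $\mathcal V_k$ be the set of chains $f=(f_1,\dots,f_H,0)$ such that $f_h\in\mathcal C_h^{f_{h+1}}$ for all $h$.
> 2. Choose $f^k\in\arg\max_{f\in\mathcal V_k}V_{f_1}(s_{k,1})$ and play its greedy policy $\pi_k$.
> 3. Update copy $h$ with active set $\mathcal G_{k,h}=\{f_{h+1}:f\in\mathcal V_k\}$, reference $f_{h+1}^k$, point $z_{k,h}$ and responses $y_{k,h}^g=r_{k,h}+V_g(s_{k,h+1})$.

If $\mathcal V_k$ is empty, choose $f^k$ arbitrarily, stop updating, and set all later widths to zero.

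**Fourth result: variance-dependent regret without second moments.** Let
$$\Lambda^\star=\sum_{k,h}\operatorname{Var}\big(r_{k,h}+V_{h+1}^\star(s_{k,h+1})\mid z_{k,h}\big).$$

**Theorem 4.** *Under Assumption 2, with probability at least $1-5\delta$, Algorithm 3 satisfies*
$$R_K\le O\bigg(\sqrt{DHL\,\min\Big\{\Lambda^\star,\ \sum_{k=1}^KV_1^\star(s_{k,1})\Big\}}+H^2D^2L\bigg).$$

The proof is in Appendix C. Since $V_1^\star\le1$, the leading term is at most $\tilde O(\sqrt{d_{\rm elu}HK\log N})$. This gains a factor $\sqrt H$ over Jin et al. (2021) for classes of bounded eluder dimension, although their result also covers the more general Bellman eluder dimension. It matches the leading term of Agarwal et al. (2023) and Zhao et al. (2024) without their stronger completeness assumptions.

An MDP is *linear Bellman complete* of dimension $d$ if there are known function spaces $\mathcal L_1,\dots,\mathcal L_H$ of dimension at most $d$ such that $\mathcal T_h$ maps every bounded element of $\mathcal L_{h+1}$ into $\mathcal L_h$. Here $\mathcal L_{H+1}=\{0\}$.

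**Corollary 1.** *In a linear Bellman complete MDP with rewards in $[0,1]$ at each step, there is an algorithm with regret*
$$\tilde O\big(d\sqrt{H^3K}+d^3H^3\big)$$
*with probability at least $1-\delta$.*

For large $K$, every algorithm has expected regret $\Omega(d\sqrt{H^3K})$ on some linear MDP (Zhou et al., 2021), and linear MDPs are linear Bellman complete. Corollary 1 is thus minimax optimal for large $K$, up to logarithms. To our knowledge, the best previous leading term was $dH^2\sqrt K$ (Zanette et al., 2020).

## 5 Conclusion

Combining per-candidate betting with a reweighting step yields the minimax second-order regret in contextual bandits with hidden variances, up to logarithmic factors. The same confidence sets give the optimal horizon dependence under Bellman completeness. Our algorithms enumerate the function class, and it remains open whether a regression oracle suffices. We also do not know whether the term $H^2D^2L$ in Theorem 4 can be reduced, or whether that theorem extends to the Bellman eluder dimension.

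# Appendix

## A Proof of Theorem 1

We begin with two deterministic lemmas, which apply to Algorithms 1 and 2 alike.

Within a phase, factor the weight of a pair as $\beta\omega$. Here $\beta\ge1$ is the product of the boost factors it has received, and $\omega$ is the product of all its other factors. Let $\Phi$ be the total weight of the alive pairs. Define $\Psi$ as $\log\Phi$ minus the sum of the increments of $\log\Phi$ caused by the boosts of the phase.

A phase starts with $\Psi\le\log(|\mathcal F||\mathcal G|)\le L$. Boosts leave $\Psi$ unchanged, and removing pairs decreases it. Any other update changes $\Psi$ and $\log\Phi$ by the same amount.

**Lemma 1 (Cost of spreading).** *Fix a moment in a phase and $U\ge1$. Suppose that at every boost performed so far in the phase, $\Psi\le U$ and all alive pairs had $\log\omega\ge-U$. Then there have been at most $98DU$ such boosts, and every pair alive at this moment satisfies*
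$$\log\omega\le\Psi+3U.$$

*Proof.* Number these boosts $i=1,\dots,B$. Let $z_i$ and $w_i$ be their points and widths, and let
$$\chi_i(f,g)=\frac{f(z_i)-\hat f^g(z_i)}{w_i}\in[-1,1].$$
Boost $i$ multiplies $\Phi$ by $1+v(z_i)/w_i^2\le e^{1/\kappa}$. Hence $\log\Phi\le\Psi+B/\kappa$ up to the moment considered. Any pair alive at boost $i$ therefore satisfies
$$\sum_{j<i}\log\big(1+\chi_j(f,g)^2\big)=\log\beta\le\log\Phi-\log\omega\le2U+B/\kappa.$$

Choose pairs $(f_i,g)$ and $(f_i',g)$, alive at boost $i$, with $|f_i(z_i)-f_i'(z_i)|=w_i$. Both were alive at all earlier boosts. Since $x^2\le\log(1+x^2)/\log2$ on $[-1,1]$ and $4/\log2\le6$,
$$\sum_{j<i}\frac{(f_i(z_j)-f_i'(z_j))^2}{w_j^2}\le2\sum_{j<i}\big(\chi_j(f_i,g)^2+\chi_j(f_i',g)^2\big)\le\nu:=6\big(2U+B/\kappa\big).\tag{3}$$

Each $w_i$ lies in $(\epsilon,2\epsilon]$ for some $\epsilon=2^{-l}$ with $1\le l\le\lceil\log_2T\rceil$. Fix $\epsilon$, and distribute the corresponding boosts, in order, among $\lceil4\nu\rceil$ buckets as follows. By (3), the sum of $(f_i(z_j)-f_i'(z_j))^2$ over the earlier boosts of this scale is at most $4\nu\epsilon^2$. Some bucket therefore contributes at most $\epsilon^2$, and we put boost $i$ there.

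Each bucket is then a sequence as in Definition 1, so it has at most $\dim(\epsilon)$ elements. Summing over the scales and using $\kappa=48D$ gives
$$B\le(4\nu+1)D=(48U+1)D+B/2.$$
Thus $B\le98DU$ and $B/\kappa\le3U$. Finally, $\log\omega\le\log\Phi\le\Psi+3U$. ∎

During one call to Spread, $\Psi$ and the factors $\omega$ are constant. The hypothesis of Lemma 1 thus holds for some finite $U$, and every call terminates.

**Lemma 2 (Effect of a bet).** *In a call to Bet$(z,\eta)$, we have $|u|\le1/4$, and for each active $g$,*
$$\mathbb E_p\Big[\frac1{1+u}\ \Big|\ g\Big]\le1-\frac12\eta\,v^g(z)+3\eta^2v^g(z)(\rho^g)^2.$$

*Proof.* Omit the argument $z$. Since $\eta|\hat f^g-f|\le\eta w\le1/8$ and $|y^g-f|\le2$, we have $|u|\le1/4$. Consequently,
$$\frac1{1+u}\le1-u+\frac43u^2.$$
The variable $\hat f^g-f$ is centered under $p(\cdot\mid g)$, so $\mathbb E_p[u\mid g]=\eta v^g$, whatever the value of $y^g$. Also $|y^g-f|\le\rho^g+w$ for every $f\in\mathcal C^g$, which gives
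$$\mathbb E_p[u^2\mid g]\le2\eta^2v^g\big((\rho^g)^2+w^2\big).$$
The claim follows because $\frac83\eta w^2\le\frac13$. ∎

**Step 1: Coverage.** Fix $g$ and a phase index $m\in\{0,\dots,T-1\}$. Let $M_t$ be the product of the factors $1+u(f^g,g)$ from the bets of phase $m$ up to round $t$.

Each factor has the form $1+\lambda(y^g_t-f^g(z_t))$, where $|\lambda|\le1/8$ is determined before the response. By Assumption 1, $e^{-t/(8T)}M_t$ is a nonnegative supermartingale. Ville's inequality gives
$$\mathbb P\Big(\max_{t\le T}M_t>e^L\Big)\le e^{1/8-L}\le\frac\delta{T|\mathcal G|}.$$
By a union bound, with probability at least $1-\delta$ no $f^g$ is ever deleted. We work on this event. The rest of the proof is deterministic.

**Step 2: Bound for one round.** Consider a non-idle round, and let $v=v(z_t)\ge w_t^2/\kappa$ be the variance after Spread. Then
$$\eta_tv=\frac{\theta w_t}\kappa,\qquad\eta_t^2v\le\frac{\theta^2}\kappa,\qquad\eta_t^2v^g\le\eta_t^2w_t^2\le\theta^2.$$
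Put $c_g=1-\frac12\eta_tv^g+6\eta_t^2v^g\rho_t^2$, and note that $c_g\ge15/16$. Since $(\rho_t^g)^2\le2\rho_t^2+2b_t^g$, Lemma 2 yields
$$\mathbb E_p\Big[\frac1{1+u}\ \Big|\ g\Big]\le c_g+6\theta^2b_t^g\le c_g\exp(7\theta^2b_t^g).$$
Step 3 of the algorithm cancels the exponential. The round therefore changes $\Psi$ by at most
$$\log\sum_gp(g)c_g\le-\frac{\theta w_t}{2\kappa}+\frac{6\theta^2\rho_t^2}\kappa.\tag{4}$$

**Step 3: Bound for one phase.** Let $t$ be a non-idle round of a phase with cap $\theta$. The earlier rounds of the phase did not trigger a restart, and the active sets decrease. By (4), throughout the call to Spread in round $t$,
$$\Psi\le7L-\frac\theta{2\kappa}\sum_{s<t}w_s,$$
where $s$ ranges over the non-idle rounds of the phase. Every alive pair has wealth at most $e^L$, so at the same time
$$\log\omega\ge-L-7\theta^2\sum_{s<t}b_s^g\ge-8L.$$

Apply Lemma 1 with $U=8L$, just after Spread in the last non-idle round $t$ of the phase. Some pair is alive at that moment, so
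$$-8L\le7L-\frac\theta{2\kappa}\sum_{s<t}w_s+24L.$$
Adding $w_t\le1$, the widths of the non-idle rounds of the phase sum to at most $79\kappa L/\theta$.

**Step 4: Sum over the phases.** Let $\theta_*$ be the cap in the last phase that contains a round. Idle rounds contribute at most $1$ to $W$, so
$$W\le1+158\kappa L/\theta_*.$$
With sums over non-idle rounds, define
$$P=\sum_t\rho_t^2,\qquad\Gamma'=\max_t\max_{g\in\mathcal G_t}\sum_{s\le t}b_s^g.$$
Either $\theta_*=1/8$, or the preceding phase ended with a restart, in which case $4\theta_*^2(P/\kappa+\Gamma')>L$. In both cases,
$$W\le1+1264\,\kappa L+316\sqrt{\kappa L\,(P+\kappa\Gamma')}.\tag{5}$$

**Conclusion.** Since $f^g\in\mathcal C^g$, we have
$$|\xi_t^g|-w_t-\frac1T\le\rho_t^g\le|\xi_t^g|+\frac1T.$$
Thus $P\le2\Xi+2$. If $|\mathcal G|=1$, then $\Gamma'=0$, and (5) is the second claim.

In general, $b_t^g\le(|\xi_t^g-\xi_t^{g_t}|+w_t+2/T)^2$. Using $w_t^2\le w_t$, we get $\Gamma'\le3\Gamma+3W+12$. Then (5) becomes the self-bounding inequality
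$$W\le O\big(\sqrt{DL\,\Xi}+D\sqrt{L\Gamma}+D\sqrt{LW}+DL\big).$$
Young's inequality absorbs the third term at a cost of $O(D^2L)$. ∎

## B Proofs of Theorems 2 and 3

### B.1 Proof of Theorem 2

On the event of Theorem 1, $f^\star\in\mathcal C$ at all times. The choice of $a_t$ gives
$$\max_af^\star(x_t,a)\le\max_{f\in\mathcal C}f(z_t)\le f^\star(z_t)+w_t,$$
so $R_T\le W$. By Lemma 3(a), $\Xi\le2\Lambda+\log(1/\delta)$ with probability at least $1-\delta$. The single-target bound of Theorem 1 concludes the proof. ∎

### B.2 Proof of Theorem 3

Here $\mathbb E_t^-$ denotes the conditional expectation just before $a_t$ is drawn. In idle rounds, $q_t$ is the point mass at $a^\circ$. We write $w=w(a^\circ)$ for the round under consideration.

**Step 1: Bound on the average gap.** For $f,f'\in\mathcal C$,
$$\Delta_f(a_{f'})\le f'(a_f)-f'(a_{f'})+2w\le2w.\tag{6}$$
In a non-idle round, Spread ensures that $\bar v_t\ge\alpha w^2/\kappa$. Equivalently,
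$$w\le\kappa\sqrt{2\bar v_t/A}.\tag{7}$$
It follows that $\eta_tw(a_t)\le\eta_tw\le16\sqrt2\,\gamma\kappa\le\theta$, so the call to Bet is legal.

Let $q'(a)=p\{f:a_f=a\}$. Two applications of the Cauchy–Schwarz inequality give
$$\mathbb E_p\Delta_f(q')=\sum_a\mathbb E_p\big[(f(a)-\hat f(a))\mathbf 1\{a_f=a\}\big]\le\sum_a\sqrt{q'(a)v(a)}\le\sqrt{A\sum_aq'(a)v(a)}.$$
Combining this with (6) and (7),
$$\mathbb E_p\Delta_f(q_t)\le\sqrt{A\bar v_t}+2\alpha w\le(1+\sqrt2)\sqrt{A\bar v_t}\le\tfrac52\sqrt{A\bar v_t}.\tag{8}$$

**Step 2: Bound for one round.** In a non-idle round, define
$$Z_t=\tfrac12\eta_tv(a_t)\in[0,\tfrac1{16}],\qquad Y_t'=\eta_t^2v(a_t)\xi_t^2\in[0,\tfrac1{64}].$$
Their conditional expectations satisfy
$$\mathbb E_t^-Z_t=8\gamma\sqrt{A\bar v_t},\qquad\mathbb E_t^-Y_t'\le256\gamma^2A\max_a\sigma_t^2(a).$$
Using $1/(1+u)\le4/3$, Lemma 2 and (8), we obtain
$$\mathbb E_p\Big[\frac{1+\gamma\Delta_f(q_t)}{1+u}\Big]\le1-Z_t+3Y_t+\frac{10}3\gamma\sqrt{A\bar v_t}.$$
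The round therefore changes $\Psi$ by at most
$$\tfrac12\mathbb E_t^-Z_t-Z_t+3Y_t.\tag{9}$$

**Step 3: Concentration.** Step 1 of Appendix A applies unchanged, so $f^\star$ is never deleted, except with probability $\delta$. In particular $\rho_t\le|\xi_t|$ and $Y_t\le Y_t'$.

Apply Lemma 3(b) to $Z_t$ and Lemma 3(a) to $Y_t'$ in each of the at most $T$ phases, at level $e^{-L}\le\delta/T$. Terms outside the phase, or from idle rounds, are set to zero. Except with probability $2\delta$, all partial sums within every phase satisfy
$$\sum_s\big(\tfrac12\mathbb E_s^-Z_s-Z_s\big)\le L,\qquad\sum_sY_s'\le512\gamma^2A\bar\Lambda+\frac L{64}.\tag{10}$$
We work on the intersection of these events.

**Step 4: Bound for one phase.** By (9), (10) and the restart rule, $\Psi\le L+L+3L=5L$ during every call to Spread. At these times, every $f\in\mathcal C$ satisfies
$$\log\omega\ge-L+\sum_{s<t}\log\big(1+\gamma\Delta_f(q_s)\big)\ge-L+\frac\gamma2\sum_{s<t}\Delta_f(q_s).$$
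Here $s$ ranges over the non-idle rounds of the phase, and $\Delta_f(q_s)$ refers to the context $x_s$.

Apply Lemma 1 with $U=5L$ to $f^\star$, just after Spread in the last non-idle round $t$ of the phase. It gives $\log\omega\le20L$, and hence $\sum_{s<t}\Delta_{f^\star}(q_s)\le42L/\gamma$. Including round $t$, the non-idle rounds of the phase contribute at most $43L/\gamma$.

**Conclusion.** If a phase with parameter $\gamma$ ends in a restart, then $\sum_sY_s'>L$ over that phase. By (10), this forces $1/\gamma\le23\sqrt{A\bar\Lambda/L}$. The last parameter $\gamma_*$ in use therefore satisfies
$$1/\gamma_*\le\max\Big\{200\kappa,\ 46\sqrt{A\bar\Lambda/L}\Big\}.$$
By (6), idle rounds contribute at most $2$ in total. Summing over the phases,
$$\sum_{t=1}^T\Delta_{f^\star}(q_t)\le2+\frac{86L}{\gamma_*}=O\big(\sqrt{A\bar\Lambda L}+DL\big).$$
Finally, Lemma 3(a) gives $R_T\le2\sum_t\Delta_{f^\star}(q_t)+\log(1/\delta)$, except with probability $\delta$. ∎

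## C Proofs of Theorem 4 and Corollary 1

### C.1 Proof of Theorem 4

Let $\mathbb E_{k,h}$ be the expectation given the history up to and including $z_{k,h}$. Then $\mathbb E_{k,h}[y_{k,h}^g]=(\mathcal T_hg)(z_{k,h})$, so each copy of Algorithm 1 satisfies Assumption 1. The sets $\mathcal V_k$ decrease with $k$, and so do the active sets.

Write $w_{k,h},\xi_{k,h}^g,\Xi_h,\Gamma_h$ for the quantities of copy $h$, and let $W=\sum_{k,h}w_{k,h}$. With probability at least $1-\delta$, the conclusion of Theorem 1 holds for all copies. We work on this event.

**Step 1: Optimism.** Define a chain $f^\circ$ backwards by $f_{H+1}^\circ=0$ and $f_h^\circ=f^g$ with $g=f_{h+1}^\circ$. Since $\mathcal T_h$ is nonexpansive in the supremum norm, $\|f_h^\circ-Q_h^\star\|_\infty\le H\varepsilon$. No $f^g$ is deleted, so $f^\circ\in\mathcal V_k$ for all $k$. Therefore
$$V_1^\star(s_{k,1})\le V_{f_1^k}(s_{k,1})+H\varepsilon.\tag{11}$$
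If $f\in\mathcal V_k$ and $g=f_{h+1}$, then $(f_h,g)$ and $(f^g,g)$ are both alive in copy $h$. Hence
$$\big|f_h-\mathcal T_hf_{h+1}\big|(z_{k,h})\le w_{k,h}+\varepsilon\qquad\text{for all }f\in\mathcal V_k.\tag{12}$$

**Step 2: All surviving chains have nearly the same noise.** For each of the at most $N^H$ chains $f$, apply Lemma 4 at level $\delta/N^H$ to
$$X_{j,h}=V_{f_h}(s_{j,h})-V_{f_h^j}(s_{j,h}).$$
The rewards cancel, so its martingale differences are $\xi_{j,h}^{f_{h+1}}-\xi_{j,h}^{f_{h+1}^j}$.

Suppose that $f\in\mathcal V_k$ and $j\le k$, so that $f\in\mathcal V_j$. The choice of $f^j$ gives $X_{j,1}\le0=X_{j,H+1}$. The action $a_{j,h}$ is greedy for $f_h^j$, so $X_{j,h}\ge(f_h-f_h^j)(z_{j,h})$. Applying (12) to both $f$ and $f^j$,
$$\mathbb E_{j,h}X_{j,h+1}-X_{j,h}\le\big(\mathcal T_hf_{h+1}-f_h\big)(z_{j,h})+\big(f_h^j-\mathcal T_hf_{h+1}^j\big)(z_{j,h})\le2(w_{j,h}+\varepsilon).$$
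Since $KH\varepsilon\le1$ and $\log(N^H/\delta)\le HL$, Lemma 4 yields the following, except with probability $\delta$. For all $k$ and all $f\in\mathcal V_k$,
$$\sum_{j\le k}\sum_h\Big(\xi_{j,h}^{f_{h+1}}-\xi_{j,h}^{f_{h+1}^j}\Big)^2\le\bar\Gamma:=24W+168HL.\tag{13}$$
Every active target is a coordinate of a surviving chain. Thus $\Gamma_h\le\bar\Gamma$ for all $h$.

**Step 3: Bound on the reference noise.** Let
$$\xi_{k,h}^\star=r_{k,h}+V_{h+1}^\star(s_{k,h+1})-Q_h^\star(z_{k,h}),\qquad\hat\Lambda=\sum_{k,h}(\xi_{k,h}^\star)^2.$$
We have $|\xi_{k,h}^\star-\xi_{k,h}^{f_{h+1}^\circ}|\le2H\varepsilon$. Applying (13) to $f^\circ$ with $k=K$,
$$\sum_h\Xi_h\le3\hat\Lambda+3\bar\Gamma+12.\tag{14}$$

Since $|\xi_{k,h}^\star|\le1$, Lemma 3(a) gives $\hat\Lambda\le2\Lambda^\star+\log(1/\delta)$, except with probability $\delta$.

Next, apply Lemma 4 to $X_{k,h}=\sum_{i<h}r_{k,i}+V_h^\star(s_{k,h})\in[0,1]$. Its martingale differences are the $\xi_{k,h}^\star$. Moreover $\mathbb E_{k,h}X_{k,h+1}\le X_{k,h}$ and $X_{k,1}-X_{k,H+1}\le V_1^\star(s_{k,1})$. Except with probability $\delta$, we get
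$$\hat\Lambda\le12\sum_kV_1^\star(s_{k,1})+144\log(1/\delta).$$

**Step 4: Self-bounding inequality.** Sum the bound of Theorem 1 over $h$. The Cauchy–Schwarz inequality, (13) and (14) give
$$W\le O\Big(\sqrt{DHL\hat\Lambda}+HD\sqrt{L\,(W+HL)}+HD^2L\Big).$$
By Young's inequality,
$$W\le O\Big(\sqrt{DHL\hat\Lambda}+H^2D^2L\Big).\tag{15}$$

**Conclusion.** Let $\mathbb E_k$ be the expectation given the history up to $s_{k,1}$. Telescoping along the greedy policy,
$$V_{f_1^k}(s_{k,1})-V_1^{\pi_k}(s_{k,1})=\mathbb E_k\sum_h\big(f_h^k-\mathcal T_hf_{h+1}^k\big)(z_{k,h}).$$
The event that no $f^g$ has been deleted before episode $k$ is determined at the start of that episode. On it, (12) holds for every possible trajectory of the episode. Together with (11), this gives
$$R_K\le2+\sum_k\mathbb E_k\sum_hw_{k,h}.$$
By Lemma 3(b) with $b=H$, the last sum is at most $2W+2H\log(1/\delta)$, except with probability $\delta$. We conclude with (15) and the two bounds on $\hat\Lambda$. The total failure probability is at most $5\delta$. ∎

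### C.2 Proof of Corollary 1

Divide the rewards by $H$, which preserves completeness. The sets
$$\bar{\mathcal F}_h=\big\{f\in\mathcal L_h:0\le f\le(H-h+1)/H\big\}$$
satisfy $\mathcal T_h\bar{\mathcal F}_{h+1}\subseteq\bar{\mathcal F}_h$. Let $\mathcal F_h$ be a maximal $\varepsilon$-separated subset of $\bar{\mathcal F}_h$ in the supremum norm. Assumption 2 then holds, and a volume comparison gives $N\le(3/\varepsilon)^d$. Hence $L=\tilde O(d)$.

To bound $D$, take an Auerbach basis of the space of bounded functions in $\mathcal L_h$. Its elements have norm $1$, and the coordinates of any $f$ are at most $\|f\|_\infty$ in absolute value. Every difference of two elements of $\mathcal F_h$ can thus be written $\langle c,\phi(\cdot)\rangle$, with $\|c\|_2^2\le d$ and $\|\phi(z)\|_2^2\le d$.

Given a sequence of length $n$ as in Definition 1, set
$$\Sigma_i=\frac{\epsilon^2}dI+\sum_{j<i}\phi(z_j)\phi(z_j)^\top.$$
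The $i$-th difference satisfies $c^\top\Sigma_ic\le2\epsilon^2$ and $|\langle c,\phi(z_i)\rangle|>\epsilon$. Therefore $\phi(z_i)^\top\Sigma_i^{-1}\phi(z_i)>1/2$, and
$$(3/2)^n\le\frac{\det\Sigma_{n+1}}{\det\Sigma_1}\le\Big(1+\frac{nd}{\epsilon^2}\Big)^d.$$
It follows that $n=O(d\log(2d/\epsilon))$, so we may take $D=\tilde O(d)$. Apply Theorem 4 with confidence $\delta/5$ and multiply the regret by $H$. ∎

## D Technical lemmas

**Lemma 3 (Time-uniform concentration).** *Let $(Z_t)$ be an adapted sequence, and let $\mathbb E_t$ be the expectation given the past. Each of the following statements holds with probability at least $1-\delta$, simultaneously for all $n$.*

*(a) If $0\le Z_t\le b$, then $\sum_{t\le n}Z_t\le2\sum_{t\le n}\mathbb E_tZ_t+b\log(1/\delta)$.*

*(b) If $0\le Z_t\le b$, then $\sum_{t\le n}(\frac12\mathbb E_tZ_t-Z_t)\le b\log(1/\delta)$.*

*(c) If $|Z_t|\le1/2$ and $\mathbb E_tZ_t=0$, then $\sum_{t\le n}(Z_t-Z_t^2)\le\log(1/\delta)$.*

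*Proof.* On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. On $[-\frac12,\frac12]$ we have $e^{x-x^2}\le1+x$. Hence each of
$$\exp\Big(\frac{Z_t-2\mathbb E_tZ_t}b\Big),\qquad\exp\Big(\frac{\frac12\mathbb E_tZ_t-Z_t}b\Big),\qquad\exp(Z_t-Z_t^2)$$
has conditional mean at most $1$ in the corresponding case. Apply Ville's inequality to the running products. ∎

**Lemma 4 (Quadratic variation of an approximate supermartingale).** *In the episodic setting, let $X_{j,h}\in[-1,1]$ be determined by the history up to $s_{j,h}$, for $j\le K$ and $h\le H+1$. Put $m_{j,h}=\mathbb E_{j,h}X_{j,h+1}$ and $\zeta_{j,h}=X_{j,h+1}-m_{j,h}$. With probability at least $1-\delta$, for all $k\le K$,*
$$\sum_{j\le k}\sum_{h\le H}\zeta_{j,h}^2\le12\sum_{j\le k}\Big[(X_{j,1}-X_{j,H+1})_++\sum_{h\le H}(m_{j,h}-X_{j,h})_+\Big]+144\log(1/\delta).$$

*Proof.* Let $\varphi(x)=x-x^2/4$, whose derivative lies in $[\frac12,\frac32]$ on $[-1,1]$. The second-order expansion of $\varphi$ at $m_{j,h}$ is exact, so
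$$\begin{aligned}\tfrac14\zeta_{j,h}^2&=\varphi(m_{j,h})-\varphi(X_{j,h+1})+\varphi'(m_{j,h})\zeta_{j,h}\\&\le\varphi(X_{j,h})-\varphi(X_{j,h+1})+\tfrac32(m_{j,h}-X_{j,h})_++\varphi'(m_{j,h})\zeta_{j,h}.\end{aligned}$$
Sum over $h\le H$ and $j\le k$. In each episode, the first two terms telescope to at most $\frac32(X_{j,1}-X_{j,H+1})_+$. Lemma 3(c), applied to $\varphi'(m_{j,h})\zeta_{j,h}/18$, gives for all $k$
$$\sum_{j\le k}\sum_h\varphi'(m_{j,h})\zeta_{j,h}\le\tfrac18\sum_{j\le k}\sum_h\zeta_{j,h}^2+18\log(1/\delta).$$
The left-hand side of the summed inequality absorbs this quadratic term. Multiplying by $8$ gives the claim. ∎
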